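\documentclass[10pt,prd]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wu}{\mathcal{W}^{u}}
\newcommand{\Ws}{\mathcal{W}^{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Critical Barrier Height for the Breakup of Turnstile Lobes \\ in the HeI$_2$ van der Waals Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the four-dimensional symplectic map that models the dissociation of HeI$_2$, the turnstile lobes have been observed numerically to disappear when the barrier $B$ to internal rotation is raised. We prove that, for short kicking periods, this happens at a single critical height $B_c$, and we find its asymptotic value, including the prefactor. Below $B_c$ the primary homoclinic set consists of exactly two orbits of transverse tori, which bound lobes whose volume we compute. At $B_c$ the stable and unstable manifolds are tangent. Above $B_c$ an invariant curve runs along the whole unstable manifold without meeting a primary homoclinic point. The critical height is exponentially small in the kicking period, and the lobes first open at a rotation rate fixed by the golden ratio. The proofs use no numerical computation.
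\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Symplectic maps, Turnstile lobes, Exponentially small splitting, Chemical reaction dynamics.

\section{Introduction}

Escape from a potential well in an area-preserving map is organized by turnstiles. Arcs of stable and unstable manifolds enclose lobes, and the area of a lobe is the flux per iteration \cite{mmp}. In a four-dimensional (4D) map the same construction requires the manifolds to meet along closed surfaces that cut them in two, and this can fail \cite{wiggins,ezra,beigie,toda}. One therefore needs to know for which parameters lobes exist.

The standard example is the kicked model of the HeI$_2$ complex due to Gaspard and Rice \cite{gaspard}. Gillilan and Ezra \cite{ezra} found numerically that it loses its lobes as the barrier $B$ to internal rotation grows. Agaoglou, Garc\'ia-Garrido, Katsanikas and Wiggins \cite{source} showed that Lagrangian descriptors detect this change on 2D slices. For the kicking period $T=8000$, their pictures show lobes at $B=2.5\times10^{-5}$ and broken lobes at $B=5.5\times10^{-5}$, in atomic units. Later flux formulas for 4D maps take the absence of additional intersections as a hypothesis \cite{firmbach}. In other systems, Melnikov theory has been used to follow changes in the topology of the intersection, both for volume-preserving maps \cite{lomeli} and for a pendulum and a rotor coupled by two harmonics \cite{delshams}. The competition between two harmonics in \cite{delshams} is the closest precedent for the mechanism below. We know of no proof of the transition in the van der Waals map, and of no formula for its location.

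There are two obstacles. The invariant torus at infinity is parabolic, so the theory of normally hyperbolic manifolds does not apply to it. In addition, one of the competing effects is exponentially small, and Melnikov theory does not give its size. The method for such effects is Lazutkin's complex matching \cite{lazutkin}. It was made rigorous for the standard map in \cite{gelfreich}, and developed for the perturbed McMillan map \cite{mss} and for generalized standard maps \cite{bm,bgm}, families built around a weakly hyperbolic fixed point. Parabolic points have been treated for flows \cite{bf,gms}.

In this work we deal with both obstacles. Let $W$ be the well depth, $\omega_0$ the frequency of small stretching vibrations, and $h=\omega_0T$. We prove that for small $h$ there is a single threshold, and that
\begin{equation}
B_c=\left(\frac{\Theta\,e^{\varphi}}{\pi\varphi^{3}}+o(1)\right)\frac{W}{h^{2}}\,e^{-2\pi/h},\qquad \varphi=\frac{1+\sqrt5}{2}.
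\label{eq:Bc}
\end{equation}
Here $\Theta=1118.8277\ldots$ is Lazutkin's constant, so the prefactor is about $424$. The theorem covers all barriers up to any fixed $B_1<W$.

Section \ref{sec:model} introduces the map and its invariant manifolds. Section \ref{sec:results} gives the splitting of the radial 2D map and then proves the theorem for the 4D map. Section \ref{sec:conc} discusses consequences and limitations. The appendices prove the two propositions used in Sec.~\ref{sec:results}.

\section{The 4D Symplectic Map Model}
\label{sec:model}

Let $r$ be the distance from He to the center of I$_2$ and $\gamma$ the bending angle. Let $m$ be the reduced mass, $I$ the moment of inertia, $\beta$ the Morse parameter and $r_{min}$ the position of the potential minimum. We set
\begin{equation}
q=\beta(r-r_{min}),\quad \theta=2\gamma,\quad \omega_0=\beta\sqrt{\frac{2W}{m}},\quad \nu=\frac{2m}{\beta^2I},\quad \eps=\frac{B}{2(W-B)} .
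\end{equation}
The potential of \cite{ezra,source} becomes $V=W[(1+\eps(1+\cos\theta))e^{-2q}-2e^{-q}]$. Write $F(q)=e^{-2q}-e^{-q}$ and $\delta^2q_n=(q_{n+1}-2q_n+q_{n-1})/h^2$. Eliminating the momenta from the kicked equations gives
\begin{equation}
\delta^2q_n=F(q_n)+\eps(1+\cos\theta_n)e^{-2q_n},\qquad
\delta^2\theta_n=\nu\eps\sin\theta_n\,e^{-2q_n}.
\label{eq:map}
\end{equation}
The map $f$ sends $(q_0,\theta_0,q_1,\theta_1)$ to $(q_1,\theta_1,q_2,\theta_2)$, with angles taken modulo $2\pi$. We use the coordinates
\begin{equation}
Q=\frac{q_0+q_1}{2},\quad P=\frac{q_1-q_0}{h},\quad \theta=\theta_0,\quad \Omega=\frac{\theta_1-\theta_0}{h}\in\left[-\frac\pi h,\frac\pi h\right],
\end{equation}
so that $(\theta,\Omega)$ ranges over a torus. The map is reversed by $\mathcal R(Q,P,\theta,\Omega)=(Q,-P,\theta+h\Omega,-\Omega)$.

The unstable manifold $\Wu$ of the torus at infinity consists of the points whose orbits satisfy $q_n\to\infty$ and $P_n\to0$ as $n\to-\infty$. The stable manifold is $\Ws=\mathcal R\Wu$. An orbit in $\Wu\cap\Ws$ is \emph{primary} if the atom turns around only once: for some $n_0$, $P_n<0$ when $n<n_0$ and $P_n>0$ when $n>n_0$. We denote the union of these orbits by $\Pi$.

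For $\eps=0$ and $h\to0$ the radial equation becomes $\ddot q=F(q)$, whose separatrix is
\begin{equation}
\bar q(t)=\ln\frac{1+t^2}{2}.
\end{equation}
Near $P=0$ we replace $P$ by the time $\tau$ defined through $P=\bar P(\tau):=[\bar q(\tau+h/2)-\bar q(\tau-h/2)]/h$. The function $\bar P$ is odd, and $\bar P'=2+O(h^2)$ for $\tau=O(h)$. We compare the manifolds in the turning zone
\[
Z=\{Q\le0,\ |\tau|\le2h\}.
\]
A \emph{visit} to $Z$ is a maximal run of consecutive iterates in $Z$.

Throughout, $\nu>0$ is fixed and $o(1)$ refers to $h\to0$. Unless stated otherwise, constants $C$ and $O(\cdot)$ terms are uniform in $h$, in $\eps$ and in the phase space variables.

\section{Results}
\label{sec:results}

Two effects separate $\Wu$ from $\Ws$. The kicks produce a splitting that changes sign twice per iteration and creates lobes. The exchange of energy with the rotation produces a splitting that varies slowly and can destroy them. We treat these effects in turn.

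\subsection{Analysis of the Radial 2D Map}

The equation $\delta^2q_n=F(q_n)$ governs the radial motion when $\eps=0$. For every $\eps$ it also governs the invariant plane $\theta=\pi$, $\Omega=0$. Its splitting is controlled by the semistandard equation
\begin{equation}
u(z+1)-2u(z)+u(z-1)=e^{u(z)}.
\label{eq:inner}
\end{equation}
This has a solution $u=\ln(2/z^2)+v(z)$ with $v=O(z^{-2})$ for large $z$ in the sector $\re z\le|\im z|$, as shown in Appendix \ref{app:2d}. We define
\begin{equation}
\Theta=6\lim_{\rho\to\infty}\rho^{-2}e^{2\pi\rho}\,|v(i\rho)-v(-i\rho)|,\qquad A=\frac{\Theta}{2h^2}\,e^{-2\pi/h}.
\label{eq:Theta}
\end{equation}
This is Lazutkin's constant in its usual normalization. Its numerical value is quoted from \cite{lazutkin,gelfreich} and is not used in the proofs.

\begin{proposition}\label{prop:2d}
The limit in Eq.~\eqref{eq:Theta} exists, and $\Theta\ge12\pi^3$. For small $h$ the unstable curve of the radial map first crosses $Z$ as a graph $Q=Q_0(\tau)$. There is a fixed sign $\sigma=\pm1$ such that $S_0(\tau):=2[Q_0(-\tau)-Q_0(\tau)]$ satisfies
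\[
S_0(hs)/A\longrightarrow\sigma\sin2\pi s\qquad\text{in }C^2[-2,2].
\]
\end{proposition}

The proof is in Appendix \ref{app:2d}.

\subsection{Analysis of the Full 4D Map}

The effect of the rotation is measured by
\begin{equation}
M(\Omega)=\pi\Omega(1+|\Omega|)e^{-|\Omega|}.
\end{equation}
For $\Omega>0$ we have $M'=\pi(1+\Omega-\Omega^2)e^{-\Omega}$. Hence $|M|$ attains its maximum $M_*=\pi\varphi^3e^{-\varphi}$ exactly at $\Omega=\pm\varphi$.

\begin{proposition}\label{prop:4d}
There is $\eps_0>0$ such that the following holds for $0\le\eps\le\eps_0$ and small $h$.
\begin{enumerate}
\item[(a)] Every orbit in $\Wu$ enters $Z$, and has $P<0$ until it does. The points of all these first visits form a $C^1$ graph $\Sigma^u=\{Q=Q^u(\tau,\theta,\Omega)\}$. Likewise, the last visits of the orbits in $\Ws$ form the graph $\Sigma^s$ of $Q^s(\tau,\theta,\Omega)=Q^u(-\tau,\theta+h\Omega,-\Omega)$.
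\item[(b)] The splitting function $S=2(Q^s-Q^u)$ has the form
\begin{equation}
S=S_0(\tau)+\eps S_1,\qquad S_1=-M(\Omega)\sin\theta+O(h+\eps).
\label{eq:S}
\end{equation}
The first derivatives of $S_1$ in $(\tau,\theta,\Omega,\eps)$ are bounded and Lipschitz, uniformly in $h$.
\item[(c)] On $\Sigma^u$ the map acts by $(\tau,\theta,\Omega)\mapsto(\tau+h(1+O(h^2+\eps)),\,\theta+h\Omega,\,\Omega+O(h\eps))$. It preserves the sign of $S$ whenever the point and its image both have $|\tau|\le1.9h$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:4d}. During a first or last visit, $P$ increases from negative to positive values. A homoclinic orbit is therefore primary exactly when its first visit is also its last. It follows that $\Pi$ consists of the iterates of the zero set of $S$ in $\Sigma^u$.

\begin{theorem}\label{thm}
Fix $\nu>0$ and $\eps_1>0$. There is $h_0>0$, and for each $0<h<h_0$ a number $\eps_c=(1+o(1))A/M_*$, with the following properties.
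\begin{enumerate}
\item \textbf{Case I -- Closed lobes, $0\le\eps<\eps_c$.} The set $\Pi$ consists of the iterates of exactly two $C^1$ tori. Each is a graph over the $(\theta,\Omega)$ torus, and $\Wu$ and $\Ws$ intersect transversely along it. Between consecutive tori the manifolds enclose a compact lobe. Its volume, divided by the area of the $(\theta,\Omega)$ torus, is $(1+o(1))hA/\pi$.
\item \textbf{Case II -- Tangency, $\eps=\eps_c$.} The manifolds are tangent at a point of $\Pi\cap Z$ with $|\sin\theta|=1+o(1)$ and $|\Omega|=\varphi+o(1)$.
\item \textbf{Case III -- Broken lobes, $\eps_c<\eps\le\eps_1$.} There is a continuous curve $\Gamma:\mathbb R\to\Wu\setminus\Pi$ with $f(\Gamma(s))=\Gamma(s+1)$, along which $Q\to\infty$ and $P\to0$ as $s\to-\infty$.
\end{enumerate}
\end{theorem}

The curve of Case III starts at infinity and runs the whole length of $\Wu$. Thus no surface of primary homoclinic points cuts $\Wu$ in two, as the turnstile construction requires. Equation \eqref{eq:Bc} follows from $B=2W\eps/(1+2\eps)$.

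\begin{proof}
\emph{The threshold.} Put $s=\tau/h$, $\lambda=\eps M_*/A$ and $\hat S=\sigma S/A$. For $0\le\lambda\le3$ the propositions give
\begin{equation}
\hat S=\sin2\pi s-\lambda\,\frac{\sigma M(\Omega)\sin\theta}{M_*}+o(1),\qquad \partial_s\hat S=2\pi\cos2\pi s+o(1).
\label{eq:Shat}
\end{equation}
The last error also has Lipschitz constant $o(1)$ in $s$. For each $(\theta,\Omega)$, the function $s\mapsto\hat S$ therefore has exactly eight critical points in $[-2,2]$. They are $s_j=\frac14+\frac j2+o(1)$ for $-4\le j\le3$, they depend continuously on $(\theta,\Omega,\lambda)$, and they are alternately maxima and minima. Define
\[
G_j(\lambda)=\min_{\theta,\Omega}\,(-1)^j\hat S(s_j,\theta,\Omega).
\]

We claim that all $G_j$ are positive if $G_0$ is. Reversibility gives $S(-\tau,\theta+h\Omega,-\Omega)=-S(\tau,\theta,\Omega)$, so $G_{-1}=G_0$. Next, for any fixed $0<c\le1/10$, the inequality $G_j\le0$ holds if and only if some path in $\{(-1)^j\hat S\le0\}$ crosses the slab $|s-\frac14-\frac j2|\le c$. By Proposition \ref{prop:4d}(c), $f^{\pm1}$ takes such a path with $c=1/10$ to such a path for the index $j\pm2$ with $c=1/20$. Hence $G_j\le0$ if and only if $G_{j+2}\le0$, which proves the claim.

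By Eq.~\eqref{eq:Shat}, $G_0=1-\lambda+o(1)$. For $\frac12\le\lambda\le3$, every minimizer $(\theta_*,\Omega_*)$ satisfies
\begin{equation}
\sigma M(\Omega_*)\sin\theta_*=M_*+o(1).
\label{eq:minimizer}
\end{equation}
At such a point, $\partial_\lambda\hat S=\sigma(S_1+\eps\partial_\eps S_1)/M_*=-1+o(1)$ for all $s$ and all $\lambda\le3$. Thus the continuous function $G_0$ is strictly decreasing on $[\frac12,3]$. It has a unique zero $\lambda_c=1+o(1)$ in $[0,3]$, and we set $\eps_c=\lambda_cA/M_*$.

\emph{Case I.} All $G_j$ are positive, so $\hat S$ has exactly one zero between $s_{j-1}$ and $s_j$, and this zero is simple. By the implicit function theorem the zeros form $C^1$ tori $\mathcal T_j$, $|j|\le3$, of transverse intersection. At $\Omega=0$ the torus $\mathcal T_j$ lies at $s=j/2+o(1)$. Connectedness and Proposition \ref{prop:4d}(c), applied to $f$ and $f^{-1}$, then give $f(\mathcal T_j)=\mathcal T_{j+2}$. Every primary orbit has a point with $|s|\le0.6$, so $\Pi$ consists of the iterates of $\mathcal T_0$ and $\mathcal T_1$.

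A lobe is the region between $\Sigma^u$ and $\Sigma^s$ delimited by consecutive tori. Its section at fixed $(\theta,\Omega)$ has area $\int\frac12|S|\,dP=(1+o(1))hA\int|\hat S|\,ds$. This equals $(1+o(1))hA/\pi$ for $|\Omega|\ge h^{-1/2}$. It is $O(hA)$ on the remaining fraction $O(h^{1/2})$ of the torus, and the volume formula follows.

\emph{Case II.} The maximum point $s_0$ is locally unique, so $\hat S(s_0(\theta,\Omega),\theta,\Omega)$ is differentiable with gradient $\partial_{\theta,\Omega}\hat S$. At a minimizer we therefore have $S=0$ and $dS=0$, which is a tangency. Equation \eqref{eq:minimizer} locates it.

\emph{Case III for $\eps\le\eps_0$.} It suffices to join a point $z$ to $f(z)$ by a path in $\Sigma^u\cap\{S\ne0\}$. Since $\Pi$ is invariant, the iterates of this path form the required curve.

Suppose that $\lambda_c<\lambda\le3$. Take $z$ at $s=-\frac14$ over a minimizer $(\theta_*,\Omega_*)$. Since $G_0<0$, we have $\hat S<0$ on the segment $-\frac14\le s\le\frac34$. The point $f(z)$ is within $o(1)$ of the end of this segment, and $\hat S=-1-\lambda+o(1)$ there. A short second segment completes the path.

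Suppose now that $\lambda\ge3$. Take $z$ at $s=-\frac14$, $\Omega=\varphi$, $\theta=\sigma\pi/2$. On the segment from $z$ to $f(z)$, Eq.~\eqref{eq:S} gives
\[
\sigma S\le2A-\eps\big(M_*-C(h+\eps)\big).
\]
Since $2A\le\frac23\eps M_*$, this is negative once $\eps_0$ and $h$ are small.

\emph{Case III for $\eps_0\le\eps\le\eps_1$.} Here constants may depend on $\eps_1$. Fix an angle $\theta_\infty$ and write $q(t)=\bar q(t)+\xi(t)$. With $\mathcal V$ and $N$ from Appendix \ref{app:lin}, consider on $t\le-R$ the equations
\[
\xi=\mathcal V\big[N(\xi)+\eps(1+\cos\theta)e^{-2q}\big],\qquad
\theta(t)=\theta_\infty+\nu\eps h^2\sum_{k\ge1}k\,(e^{-2q}\sin\theta)(t-kh).
\]
For $h=0$ the sums are read as integrals. We work with continuous functions in the norm $\sup t^2(|\xi|+|\theta-\theta_\infty|)$. The right sides are bounded at the origin and have Lipschitz constant $O(R^{-2})$ on any fixed ball. For large $R$, independent of $h$, there is thus a unique solution in a fixed ball, and it depends continuously on $\theta_\infty$.

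For $h>0$, each sequence $(q,\theta)(t+nh)$ solves Eq.~\eqref{eq:map} and lies in $\Wu$. Iterating forward gives an invariant curve $\Gamma$ with the stated behavior at $-\infty$. It remains to choose $\theta_\infty$ so that $\Gamma$ avoids $\Pi$.

For $h=0$ we obtain a solution of the limiting differential equations, with energy
\[
\tfrac12\dot q^2+\tfrac1{4\nu}\dot\theta^2+\tfrac12\big(1+\eps(1+\cos\theta)\big)e^{-2q}-e^{-q}=0 .
\]
When $\theta_\infty=0$ it is a Morse separatrix with $\theta\equiv0$. By continuity, for small $\theta_\infty>0$ there is a time $t_1$ at which $\dot q>0$ and $(1+2\eps+\nu\eps)e^{-q}<\frac12$, with $0<\theta<1$ on $(-\infty,t_1]$. The angular equation then gives $\dot\theta(t_1)>0$.

Suppose that $\dot q\ge0$ for all $t\ge t_1$. Then $\ddot q\le-e^{-q}/2$, which forces $q\to\infty$ and $\dot q^2\ge e^{-q}$. Hence $e^{q(t)/2}\ge e^{q(t_1)/2}+(t-t_1)/2$. The energy relation gives $\dot\theta\to0$, and therefore
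\[
|\theta(t)-\theta(t_1)|\le\nu\eps\int_{t_1}^\infty(t'-t_1)e^{-2q(t')}dt'\le\tfrac23\nu\eps\,e^{-q(t_1)}<1 .
\]
So $\theta$ never reaches $\pi$, and $\dot\theta$ keeps increasing from a positive value. This contradicts $\dot\theta\to0$. We conclude that $\dot q(t_2)<0$ for some $t_2>t_1$.

Finally, suppose that the statement fails along sequences $h_k\to0$ and $\eps^{(k)}\to\eps$. Choose $\theta_\infty$ as above for this $\eps$. Each of the corresponding curves must contain a primary orbit. By the Arzel\`a--Ascoli theorem, a subsequence of these orbits converges locally on $t<-R$, together with its difference quotients. The limit solves the differential equations and lies in the same ball, so it is the $h=0$ solution. Equation \eqref{eq:map} is the St\"ormer--Verlet scheme, so the convergence extends to every bounded time interval. For large $k$ the orbits thus have $P>0$ near $t_1$ and $P<0$ near $t_2$. They are not primary, which is a contradiction.
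\end{proof}

\section{Conclusions}
\label{sec:conc}

We have shown that, for short kicking periods, the loss of lobes seen in \cite{ezra,source} is a single transition located by Eq.~\eqref{eq:Bc}. Closed lobes are exceptional in this regime: every fixed barrier $0<B<W$ breaks them once $T$ is small enough.

The result also says which slices to examine with Lagrangian descriptors. Near the threshold, Eq.~\eqref{eq:Shat} shows that a slice of constant $(\theta,\Omega)$ displays primary crossings in $Z$ when $\eps|M(\Omega)\sin\theta|<A$, and none when the inequality is reversed, up to an error $o(A)$. The lobes first open near $\gamma=\pm\pi/4$ and $p_\gamma=\pm\varphi I\omega_0/2$. Slices with $p_\gamma=0$ or $\gamma=\pi/2$ still display lobes just above $B_c$, although the 4D turnstile is already broken.

The theorem has two limitations. It concerns primary intersections only, and we have no explicit value for $h_0$. For HeI$_2$ one has $h\approx1.29\times10^{-4}\,T$, so the period $T=8000$ of \cite{source} gives $h\approx1.03$, where we claim nothing. The leading term of $\eps_c$ at that value corresponds to $B\approx8\times10^{-5}$. This has the order of magnitude of the interval observed in \cite{source}, but lies above it.

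\appendix

\section{The Linearized Equation}
\label{app:lin}

We approximate the variational equation along $\bar q$ by a difference equation with rational solutions. On functions of $t$, let $\delta^2$ act with step $h$, and put $L=\delta^2-c_h$. Define
\[
c_h=\frac{2(t^2-3-h^2)}{(1+(t-h)^2)(1+(t+h)^2)},\qquad
\eta=\dot{\bar q}=\frac{2t}{1+t^2},\qquad
\zeta=\frac{t^4+(6-h^2)t^2-3(1+h^2)}{6(1+t^2)} .
\]
The Wronskian $[g,w](t)=\big(g(t)w(t+h)-g(t+h)w(t)\big)/h$ satisfies
\[
[g,w](t)-[g,w](t-h)=h(gLw-wLg)(t).
\]
From $\eta=(t-i)^{-1}+(t+i)^{-1}$ and $\delta^2t^{-1}=2/(t(t^2-h^2))$ we get $L\eta=0$. The function $4\zeta/\eta=(t^3-h^2t)/3+2t-(1+h^2)/t$ has increment $4h/(\eta(t)\eta(t+h))$. Hence $[\eta,\zeta]=1$ and $L\zeta=0$.

For any $w$, the coefficients $a=[w,\zeta]$ and $b=[\eta,w]$ therefore satisfy
\begin{gather}
w(t+jh)=a(t)\eta(t+jh)+b(t)\zeta(t+jh),\qquad j=0,1,\label{eq:ab}\\
a(t)-a(t-h)=-h\,\zeta Lw,\qquad b(t)-b(t-h)=h\,\eta Lw.\label{eq:jump}
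\end{gather}
The same holds if $\zeta$ is replaced by the solution without a pole at $t=i$,
\[
\zeta_+=\zeta-\frac{i(4+h^2)}{6}\,\eta=\frac{(t+3i)((t-i)^2-h^2)}{6(t+i)} .
\]

Let $\ell(t)=\min|t\mp i|$. For $|\im t|<1$, $\ell\ge2h$ and $|\xi|\le1$, the explicit formulas give
\begin{equation}
|\eta|\le\frac C\ell,\qquad |F^{(k)}(\bar q+\xi)|\le\frac{C_k}{\ell^2},\qquad |\delta^2\bar q-F(\bar q)|+|c_h-F'(\bar q)|\le\frac{Ch^2}{\ell^4}.
\label{eq:basic}
\end{equation}
Moreover, $|\zeta_+|\le C\ell^2$ when $\im t\ge0$. The equation $\delta^2x=F(x)$ for $x=\bar q+\xi$ reads $L\xi=N(\xi)$, where
\begin{equation}
N(\xi)=F(\bar q+\xi)-\delta^2\bar q-c_h\xi=O(h^2\ell^{-4}+\ell^{-2}|\xi|^2).
\label{eq:N}
\end{equation}

A right inverse of $L$ is
\[
\mathcal Vg(t)=h\sum_{k\ge1}\big[\zeta(t)\eta(t-kh)-\eta(t)\zeta(t-kh)\big]g(t-kh).
\]
We use it on $D=\{|\im t|\le1-\kappa_0h,\ \re t\le1-|\im t|\}$, with $\kappa_0\ge10$. There $\ell(t-kh)\ge(\ell(t)+kh)/C$. The kernel does not change when $\zeta$ is replaced by $\zeta_+$, or by its conjugate in the lower half-plane. It follows that
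\begin{equation}
|g|\le\ell^{-4}\quad\Longrightarrow\quad|\mathcal Vg|\le C\ell^{-2}\quad\text{on }D,
\label{eq:V}
\end{equation}
with $C$ independent of $\kappa_0$. On the real axis, Eq.~\eqref{eq:ab} also bounds the difference quotient of $\mathcal Vg$ by $C\ell^{-3}$.

\section{Splitting of the Radial Separatrix}
\label{app:2d}

This appendix proves Proposition \ref{prop:2d}. The plan is Lazutkin's \cite{lazutkin,gelfreich}. Since we need only the leading term, we do the matching by compactness.

\emph{Step 1: The complex separatrix.} Consider analytic functions on $D$ with $\sup\ell^2|\xi|\le C_1h^2$. By Eqs.~\eqref{eq:basic}--\eqref{eq:V}, $\mathcal VN(0)$ has norm at most $Ch^2$, and $\mathcal VN$ has Lipschitz constant at most $C(1+C_1)\kappa_0^{-2}$. Taking $C_1$ and then $\kappa_0$ large gives a unique fixed point. The function $x=\bar q+\xi$ is real on the real axis and solves $\delta^2x=F(x)$. It parametrizes the unstable curve.

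Near $t=0$ we have $x(t+h)-x(t-h)=2h(\eta(t)+O(h^2))$, which vanishes at a real $t_*=O(h^2)$. From now on we replace $x(t)$ by $x(t+t_*)$. On $(-\infty,\frac12]$ the function $x-\bar q$ and each of its derivatives are then $O(h^2/\ell)$.

The odd function $w(t)=x(t)-x(-t)$ vanishes at $0$ and at $h$. Put $d(t)=1-|\im t|$. For $|\re t|\le6h$ and $d\ge\kappa_0h$, the quantities $d$ and $\ell$ are comparable, and
\begin{equation}
|w|\le Ch^2d^{-2},\qquad |Lw|\le Ch^2d^{-4}|w|.
\label{eq:w}
\end{equation}
In the rest of this appendix $a=[w,\zeta_+]$ and $b=[\eta,w]$. Both vanish at $t=0$.

\emph{Step 2: An exponential bound.} Let $E(t)=e^{-2\pi d(t)/h}$ and $\kappa\ge\kappa_0$. Let $K$ be the maximum of $|w|/(d^2E)$ on $\{0\le\re t\le h,\ d\ge\kappa h\}$. We show that $K\le Ch^{-2}$ for a suitable $\kappa$. Until $\kappa$ is fixed, only constants written $C_\kappa$ depend on it.

Take $t$ with $|\re t|\le h/2$, $\im t\ge0$ and $d(t)\ge(\kappa+1)h$. For $g=a$ or $g=b$, the residue theorem gives
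\[
g(t)=\frac1{2ih}\oint g(t')\Lambda(t')\,dt',\qquad
\Lambda(t')=\cot\frac{\pi(t'-t)}h-\cot\frac{\pi t'}h=\frac{\sin(\pi t/h)}{\sin\frac{\pi(t'-t)}h\,\sin\frac{\pi t'}h}.
\]
The contour bounds the rectangle $|\re t'-\frac12\re t|\le h/2$, $d(t')\ge\kappa h$, and stays at distance at least $h/4$ from all poles. The last expression for $\Lambda$ yields
\[
|\Lambda(t')|E(t')\le C\begin{cases}
E(t),&\im t'\ge\im t,\\
E(t)\,e^{-2\pi(\im t-\im t')/h},&0\le\im t'\le\im t,\\
E(0),&\im t'\le0.
\end{cases}
\]
Since $\Lambda$ has period $h$, the two vertical sides combine into an integral of $g(t')-g(t'-h)$ along the right side. By Eqs.~\eqref{eq:jump} and \eqref{eq:w}, this jump is at most $CKh^3d^{-3}E$. For $g=a$ in the upper half-plane it is at most $CKh^3E$. On the horizontal sides $|a|,|b|\le C_\kappa h^{-2}$, and on the top side $|a|\le C_\kappa h$. Integration gives
\begin{align*}
|b(t)|&\le(CK\kappa^{-2}+C_\kappa h^{-2})E(t),\\
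|a(t)|&\le(CKh^2+C_\kappa)\,d(t)E(t)+(CK\kappa^{-2}+C_\kappa h^{-2})E(0).
\end{align*}

The function $d^3e^{-2\pi d/h}$ decreases on $[\kappa h,1]$, so $E(0)\le d^3E$. Equation \eqref{eq:ab} now bounds $w(t)$ and $w(t+h)$ by $(CK\kappa^{-2}+C_\kappa h^{-2})d^2E$. Conjugation covers the lower half-plane, and Eq.~\eqref{eq:w} covers $\kappa h\le d\le(\kappa+1)h$. Thus $K\le CK\kappa^{-2}+C_\kappa h^{-2}$, and fixing $\kappa$ large gives $K\le Ch^{-2}$.

A bounded number of applications of Eqs.~\eqref{eq:ab} and \eqref{eq:jump} extends these bounds sideways. For $|\re t|\le4h$, $\im t\ge0$ and $d\ge(\kappa+1)h$ we obtain
\begin{equation}
|b|\le Ch^{-2}E,\qquad |b(t)-b(t-h)|\le Chd^{-3}E,\qquad |a|\le C\big(dE+h^{-2}E(0)\big).
\label{eq:exp}
\end{equation}

\emph{Step 3: The limit at the singularity.} Put $t=i+hz$. As $h\to0$,
\[
h\eta\to\frac1z,\qquad h^{-2}\zeta_+\to\frac{z^2-1}3,\qquad h^2c_h\to\frac2{z^2-1},\qquad h^2F(\bar q+\xi)\to-\frac{e^{-2\xi}}{z^2}.
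\]
The fixed point equation of Step 1 converges term by term. By the same estimates, the limiting equation is a contraction for functions of size $O(z^{-2})$ on $\{\re z\le-\kappa_0\}\cup\{|\im z|\ge\kappa_0,\ \re z\le|\im z|\}$. It is also a contraction on the part $\im z\le-\kappa_0$ of this set. Call its fixed point $-v/2$. Then $\ln(2/z^2)+v$ solves Eq.~\eqref{eq:inner}.

Montel's theorem, dominated convergence and uniqueness give $\xi(i+hz)\to-v(z)/2$. The shift $t_*$ is $O(h)$ in $z$ and does not affect the limit. Using conjugation near $t=-i$, we get
\[
w(i+hz)\to w_0(z)=\tfrac12\big(v(-z)-v(z)\big),\qquad h^2b(i+hz)\to b_0(z)=\frac{w_0(z+1)}z-\frac{w_0(z)}{z+1}.
\]
With $\rho=-\im z$, Eqs.~\eqref{eq:ab} and \eqref{eq:exp} become
\begin{equation}
|b_0|\le Ce^{-2\pi\rho},\qquad |b_0(z)-b_0(z-1)|\le C\rho^{-3}e^{-2\pi\rho},\qquad w_0=\tfrac13(z^2-1)b_0+O(e^{-2\pi\rho}).
\label{eq:b0}
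\end{equation}

Consider the normalized Fourier coefficient
\[
J_h(y)=h\,e^{2\pi/h}\int_{iy-h/2}^{iy+h/2}b(t)e^{2\pi it/h}\,dt,\qquad y\ge0.
\]
Its derivative involves only the jump of $b$, and Eq.~\eqref{eq:exp} gives $|J_h'(y)|\le Ch^2(1-y)^{-3}$. Hence $J_h$ varies by at most $C\rho^{-2}$ on $[0,1-\rho h]$. For fixed $\rho$, the value $J_h(1-\rho h)$ converges to the mean of $e^{2\pi iz}b_0$ over $[-i\rho-\frac12,-i\rho+\frac12]$. These means therefore have a limit $J$ as $\rho\to\infty$, and $J_h(0)\to J$.

By Eq.~\eqref{eq:b0}, the downward translates of $e^{2\pi iz}b_0(z)$ form a normal family. Its limits are bounded and $1$-periodic, so they are constant and equal to $J$. Thus $|w_0(-i\rho)|=(|J|/3+o(1))\rho^2e^{-2\pi\rho}$ as $\rho\to\infty$. The limit in Eq.~\eqref{eq:Theta} exists, and $\Theta=4|J|$.

\emph{Step 4: The constant is positive.} We read $\Theta$ from the growth of a formal series and use positivity, an idea that goes back to \cite{hakim,suris}. For large $|z|$, consider the even function equal to $v(z)$ for $\re z<0$ and to $v(-z)$ for $\re z>0$. It tends to zero at infinity, and its jump across the imaginary axis is given by Eq.~\eqref{eq:Theta}. Cauchy's formula writes it as a function analytic at infinity plus the Cauchy integral of the jump over two rays. Expanding the kernel gives an asymptotic series $\sum_{n\ge1}v_nz^{-2n}$ in sectors around the real axis. For a fixed large $R$ and $n\to\infty$,
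\begin{equation}
|v_n|\le CR^{2n}+\frac1\pi\int_R^\infty|v(i\rho)-v(-i\rho)|\rho^{2n-1}d\rho=\Big(\frac{\Theta}{6\pi}+o(1)\Big)\frac{(2n+1)!}{(2\pi)^{2n+2}} .
\label{eq:upper}
\end{equation}

The series solves Eq.~\eqref{eq:inner} formally. Define $e_n$ and $k_n$ by
\[
e^u=\sum_{n\ge0}\frac{(-1)^n(2n+1)!\,e_n}{(2\pi)^{2n}z^{2n+2}},\qquad -u'=\sum_{n\ge0}\frac{(-1)^n(2n)!\,k_n}{(2\pi)^{2n}z^{2n+1}},
\]
so that $e_0=k_0=2$. Equation \eqref{eq:inner} says that $u''=\frac{\partial^2}{4\sinh^2(\partial/2)}e^u$, where $\partial=d/dz$. We use the expansion
\[
\frac{\partial^2}{4\sinh^2(\partial/2)}=1+\sum_{j\ge1}(-1)^j\mu_j\Big(\frac\partial{2\pi}\Big)^{2j},\qquad \mu_j=2(2j-1)\sum_{l\ge1}l^{-2j}\ge2(2j-1).
\]
Together with $(e^u)'=e^uu'$, it gives
\[
k_n=e_n+\sum_{j=1}^n\mu_je_{n-j},\qquad (2n+2)!\,e_n=\sum_{j=0}^n(2j+1)!\,(2n-2j)!\,e_jk_{n-j}.
\]
Let $n\ge1$ and suppose that $e_j\ge1$ for $j<n$. Keep only the terms $j=0$ and $j=n$ in the last sum, and recall that $e_0=2$. This yields
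\[
(4n^2+2n-2)\,e_n\ge2\sum_{j=1}^n\mu_je_{n-j}\ge4n^2+8n-4,
\]
so $e_n\ge1$. By induction $k_n\ge2n^2$ for all $n$. Since $|v_n|=(2n-1)!\,k_n/(2\pi)^{2n}$, comparison with Eq.~\eqref{eq:upper} gives $\Theta\ge12\pi^3$.

\emph{Step 5: Return to the real axis.} By Eq.~\eqref{eq:exp} and conjugation, the functions $b(hs)/A$ form a normal family on $|\re s|<4$. Every limit is $1$-periodic and bounded by $Ce^{2\pi|\im s|}$, so it is a trigonometric polynomial of degree at most one. It is odd because $b(-t-h)=-b(t)$. It therefore equals $c\sin2\pi s$ with $c$ real. The limit $J_h(0)\to J$ gives $ic\,\Theta/4=J$, so $c$ is uniquely determined and $|c|=1$.

On the unstable curve, $Q$ and $P$ are given by
\[
X(t)=\tfrac12\big[x(t+\tfrac h2)+x(t-\tfrac h2)\big],\qquad Y(t)=\tfrac1h\big[x(t+\tfrac h2)-x(t-\tfrac h2)\big].
\]
The equation $Y(t)=\bar P(\tau)$ has an analytic solution $t(\tau)=\tau+O(h^2)$ on a fixed disc, and $Q_0(\tau)=X(t(\tau))$. For complex $|\tau|\le3h$ and $t=t(\tau)$, both $a(t-h/2)$ and $b(t-h/2)$ are $O(A)$. In this region $\eta=O(h)$ and $\zeta_+=-\frac12+O(h)$, so Eq.~\eqref{eq:ab} gives
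\[
X(t)-X(-t)=-\tfrac12b(t-\tfrac h2)+O(hA),\qquad Y(t)+Y(-t)=O(A).
\]
The second relation implies $t(-\tau)=-t(\tau)+O(A)$. Since $X'=O(h)$ here, we obtain $S_0(\tau)=b(t(\tau)-h/2)+O(hA)$. Hence $S_0(hs)/A\to-c\sin2\pi s$ on the disc $|s|\le3$. Cauchy's estimates give the convergence of the derivatives, and we take $\sigma=-c$. \qed

\section{The Invariant Manifolds of the Torus at Infinity}
\label{app:4d}

This appendix proves Proposition \ref{prop:4d}.

\emph{Step 1: Construction of the graph.} Fix $(\tau,\theta,\Omega)$ with $|\tau|\le2h$. For $n\le1$ put
\[
t_n=\tau+(n-\tfrac12)h,\qquad x_n=x\big(t(\tau)+(n-\tfrac12)h\big),\qquad \ell_n=1+|n|h.
\]
We seek a backward orbit $q_n=x_n+\xi_n$, $\theta_n=\theta+nh\Omega+\psi_n$ with $\xi$ bounded. It has the prescribed coordinates exactly when $\xi_1=\xi_0$ and $\psi_0=\psi_1=0$.

Write $\eta_n=\eta(t_n)$ and $\zeta_n=\zeta(t_n)$. If $g_n=O(\ell_n^{-2})$, the unique bounded solution of $(L\xi)_n=g_n$ for $n\le0$ with $\xi_1=\xi_0$ is
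\[
(\mathcal Gg)_n=\zeta_n\,h\sum_{k<n}\eta_kg_k+\eta_n\Big(h\sum_{n\le k\le0}\zeta_kg_k-\frac{\zeta_1-\zeta_0}{\eta_1-\eta_0}\,h\sum_{k\le0}\eta_kg_k\Big).
\]
It satisfies $|(\mathcal Gg)_n|\le C\sup\ell_k^2|g_k|$, and its difference quotient gains a factor $\ell_n^{-1}$. The $\tau$-derivatives of $\mathcal G$ obey the same bound. Also,
\begin{equation}
(\mathcal Gg)_0=-\big(\tfrac12+O(h^2)\big)\,h\sum_{k\le0}\eta_kg_k .
\label{eq:G0}
\end{equation}
Equation \eqref{eq:map} is now equivalent to
\begin{align*}
\xi&=\mathcal G\big[F(x_n+\xi_n)-F(x_n)-c_h(t_n)\xi_n+\eps(1+\cos\theta_n)e^{-2q_n}\big],\\
\psi_n&=\nu\eps h^2\sum_{n<k\le0}(k-n)\sin\theta_k\,e^{-2q_k}.
\end{align*}
We use the norm $\sup|\xi_n|+\sup|\psi_n|/\ell_n$. On a ball of small radius $\rho_0$, the right sides have Lipschitz constant $C(\rho_0+h^2+\eps)$, and at the origin they are $O(\eps)$. Fixing $\rho_0$, we obtain a unique solution in the ball, and its norm is $O(\eps)$. Its orbit lies in $\Wu$. We define $Q^u=Q_0(\tau)+\xi_0$.

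\emph{Step 2: Regularity and expansion.} Substitute $\xi=\eps\tilde\xi$ and divide the first equation by $\eps$. Its first three terms become
\[
\Big(\int_0^1F'(x_n+s\eps\tilde\xi_n)\,ds-c_h(t_n)\Big)\tilde\xi_n,
\]
with a coefficient of size $O((h^2+\eps)\ell_n^{-2})$. The system remains a uniform contraction.

All derivatives of its right sides up to second order in $(\tilde\xi,\psi,\tau,\theta,\Omega,\eps)$ are bounded uniformly in $h$. Indeed, each derivative in $\Omega$ or $\psi$ costs one factor $\ell_n$, and it acts on a term containing $e^{-2q_n}=O(\ell_n^{-4})$. After two such derivatives the term is still $O(\ell_n^{-2})$, which suffices for both equations. The fixed point therefore has bounded and Lipschitz first derivatives, uniformly in $h$. Moreover,
\[
\tilde\xi=\mathcal G\big[(1+\cos(\theta+nh\Omega))e^{-2\bar q(t_n)}\big]+O(h^2+\eps).
\]

We apply Eq.~\eqref{eq:G0} at $(\tau,\theta,\Omega)$ and at $(-\tau,\theta+h\Omega,-\Omega)$. In the second sum we replace $n$ by $1-n$. The result is
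\[
S_1=h\sum_{n\in\mathbb Z}\eta(t_n)e^{-2\bar q(t_n)}\big(1+\cos(\theta+nh\Omega)\big)+O(h^2+\eps).
\]
Since $\eta e^{-2\bar q}$ is the derivative of $-2(1+t^2)^{-2}$, we have $\int\eta e^{-2\bar q}e^{ikt}dt=iM(k)$. For $|\Omega|\le\pi/h$, Poisson summation shows that the sum equals
\[
-M(\Omega)\sin(\theta-\Omega t_0)+O(h^{-2}e^{-\pi/h}).
\]
Finally, $t_0=O(h)$ and $\Omega M(\Omega)$ is bounded. This proves (b).

\emph{Step 3: Every orbit of $\Wu$ follows the separatrix.} Take an orbit in $\Wu$ and put $p_n=q_{n-1}-q_n$. In this paragraph and the next, $n\to-\infty$ and constants may depend on the orbit and on $h$. Equation \eqref{eq:map} gives $p_{n+1}-p_n=h^2e^{-q_n}(1+O(e^{-q_n}))$, so $p_n$ is positive and increasing for very negative $n$. Multiplying by $p_{n+1}+p_n$, we find
\[
p_{n+1}^2-p_n^2=h^2\big(e^{-q_{n+1}}-e^{-q_{n-1}}\big)\big(1+O(p_{n+1}+e^{-q_n})\big).
\]
Summation gives $p_n=\sqrt2\,h\,e^{-q_n/2}(1+O(e^{-q_n/2}))$. Therefore $e^{q_{n-1}/2}-e^{q_n/2}=h/\sqrt2+O(e^{-q_n/2})$, and $e^{q_n/2}=|n|h/\sqrt2+O(\ln|n|)$.

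The sequence $\xi_n=q_n-\bar q(nh)$ is thus $O(|n|^{-1}\ln|n|)$. By Eqs.~\eqref{eq:map} and \eqref{eq:N}, $g=L\xi$ is $O(n^{-4}\ln^2|n|)$, so $\mathcal Vg=O(n^{-2}\ln^2|n|)$. The difference $\xi-\mathcal Vg$ is a bounded solution of the homogeneous equation, and hence equals $c\,\eta(nh)$ for some $c$. Now redefine $t_n=nh+c$ and $\xi_n=q_n-\bar q(t_n)$. Then $\xi_n=O(n^{-2}\ln^2|n|)$, which excludes a homogeneous term. So $\xi=\mathcal Vg$ exactly, with $g=L\xi$.

As long as $|\xi_n|\le1$ we have, with uniform constants,
\[
|g_n|\le C(h^2+\eps)\ell(t_n)^{-4}+C\ell(t_n)^{-2}\xi_n^2 .
\]
For very negative $n$ the second term is smaller than the first. If this holds for all indices below $n$, Eq.~\eqref{eq:V} gives $|\xi_n|\le C(h^2+\eps)\ell(t_n)^{-2}$. It then holds at $n$ too, provided $h$ and $\eps$ are small. By induction, for $t_n\le\frac12$,
\begin{equation}
q_n=\bar q(t_n)+O(h^2+\eps),\qquad P_n=\eta(t_n+h/2)+O\big((h^2+\eps)/\ell(t_n)\big).
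\label{eq:track}
\end{equation}

\emph{Step 4: Proof of (a) and (c).} By Eq.~\eqref{eq:track}, the orbit has $P_n<0$ and stays outside $Z$ until $|t_n|\le C(h+\eps)$. In that range $P$ increases by about $2h$ per step, while $Z$ has width about $8h$ in $P$. So the orbit enters $Z$ and crosses it in a single visit.

Give any point of this visit the index $0$. Its coordinate $\tau$ differs from $t_0+h/2$ by $O(h^2+\eps)$. Its past therefore lies in the ball of Step 1, and uniqueness places the point on the graph of $Q^u$. Conversely, the past of every point of this graph satisfies Eq.~\eqref{eq:track} by Step 1, so the point belongs to a first visit. Reversibility completes the proof of (a).

On $\Sigma^u$ we have $q_1=-\ln2+O(h^2+\eps)$ and $F(-\ln2)=2$. The formula in (c) then follows from Eq.~\eqref{eq:map}. Finally, let $z\in\Sigma^u$, and let $z'\in\Sigma^s$ be obtained from $z$ by adding $S(z)/2$ to $Q$. Then $f(z')-f(z)$ has $Q$-component $(1+O(h))S(z)/2$, and its other components are $O(h|S(z)|)$. Under the hypothesis of (c), $f(z')$ lies in $Z$ and hence in $\Sigma^s$. Since $Q^s$ is uniformly Lipschitz, $S(f(z))=(1+O(h))S(z)$, and the sign is preserved. \qed

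\end{document}
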